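\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Res}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\ $\Box$\medskip}

\title{Stochastic approximation of quasi-stationary distributions\\ on noncompact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a killed diffusion which, at each death, restarts from a point drawn from its own weighted occupation measure. Wang, Roberts and Steinsaltz showed that on a compact manifold this measure converges to the quasi-stationary distribution. For constant weights we prove almost sure convergence on any manifold, for all locally bounded integrable test functions, assuming only that the killed diffusion is $\lambda$-positive. No spectral gap, Lyapunov function or bound on the killing rate is needed. For Brownian motion on $\R^d$ we prove the same for all weights $t^k$, $k\ge0$, and all admissible targets. Beyond $\lambda$-positivity we prove a selection principle for the minimal quasi-stationary distribution. Two examples mark the limits of these results: for general drifts every $k>0$ can destroy convergence, and for $k=0$ the existence of a quasi-limiting distribution does not suffice.

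\textit{Keywords:} killed diffusion, measure-valued P\'olya urn, quasi-stationary distribution, quasi-stationary Monte Carlo method, stochastic approximation.
\end{abstract}

\section{Introduction}
This paper concerns a one-particle algorithm for sampling from the quasi-stationary distribution of a killed diffusion on a noncompact space. If $Y$ is a Markov process with lifetime $\tau$, a probability measure $\pi$ is \textit{quasi-stationary}, with rate $\lambda>0$, if
\[
\P_\pi(Y_t\in\cdot\,,\ \tau>t)=e^{-\lambda t}\pi(\cdot),\qquad t\ge0.
\]
It is \textit{quasi-limiting} if $\P_x(Y_t\in\cdot\mid\tau>t)\to\pi$ weakly for every $x$. Quasi-stationary Monte Carlo methods \cite{PFJR,WKRS} choose the killing so that $\pi$ is a given posterior distribution. Since posteriors usually live on $\R^d$, and even a Gaussian target requires an unbounded killing rate, the noncompact case is the one that occurs in practice.

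We work on a connected Riemannian manifold $M$, which need not be compact or complete. Let $Y$ solve
\begin{equation}\label{eq:SDE}
\mathrm dY_t=b(Y_t)\dif t+\mathrm dW_t,
\end{equation}
where $W$ is Brownian motion on $M$. It is killed at rate $\kappa(Y_t)\ge0$, and also when it leaves all compact sets. Thus hard killing at the boundary of a domain is included. The algorithm, called ReScaLE in \cite{WRS}, runs a particle $X$ which moves and dies like $Y$. At its successive death times $T_1<T_2<\cdots$ it is reborn at a point drawn from $\mu_{T_n}$, where
\[
\mu_t=\frac{1}{G(t)}\Big(r\mu_0+\int_0^t u^k\,\delta_{X_u}\dif u\Big),\qquad G(t)=r+\frac{t^{k+1}}{k+1}.
\]
Here $r\ge0$, $k\ge0$ and the probability measure $\mu_0$ are fixed. The weights $t^k$ are those proposed in \cite{WRS}, where large $k$ is suggested as a way to accelerate convergence.

Wang, Roberts and Steinsaltz \cite{WRS} proved that $\mu_t\to\pi$ almost surely when $M$ is compact, $b=\nabla A$ and $\kappa>0$. They left the noncompact case open, naming tightness of $(\mu_t)$ and control of the number of deaths as the obstacles. We take up that problem here.

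\subsection{Main results}
Assumptions \ref{as:M}--\ref{as:init} of Section \ref{sec:back} are in force: the coefficients are smooth, $\pi$ is quasi-stationary with rate $\lambda$, and $\mu_0$ has compact support. Write $P_tf(x)=\E_x[f(Y_t);\tau>t]$. The killed diffusion is \textit{$\lambda$-positive} if there is a continuous $\varphi>0$ with
\begin{equation}\label{eq:pos}
P_t\varphi=e^{-\lambda t}\varphi\quad(t\ge0),\qquad \pi(\varphi)=1.
\end{equation}

\begin{theorem}\label{thm:main}
Let $k=0$ and let the killed diffusion be $\lambda$-positive. Then for every locally bounded measurable $f$ with $\pi(|f|)<\infty$,
\[
\lim_{t\to\infty}\mu_t(f)=\pi(f)\quad\text{almost surely.}
\]
In particular $\mu_t\to\pi$ weakly, almost surely. Moreover $n/T_n\to\lambda$ almost surely.
\end{theorem}

In Monte Carlo applications one starts from a smooth positive probability density $\pi$, takes $b=\nabla A$, and sets
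\begin{equation}\label{eq:kappa}
\kappa=\frac{\Delta\pi}{2\pi}-\frac{\nabla A\cdot\nabla\pi}{\pi}-\Delta A+\lambda,
\end{equation}
with a constant $\lambda>0$ that makes $\kappa\ge0$.

\begin{corollary}\label{cor:qsmc}
Let $M$ be complete, $b=\nabla A$, and $\kappa\ge0$ as in \eqref{eq:kappa}. If $\int\pi^2e^{-2A}\dif x<\infty$ and $k=0$, the conclusions of Theorem \ref{thm:main} hold.
\end{corollary}

These are the conditions under which $\pi$ is shown in \cite[Theorem 1]{WKRS} to be quasi-limiting on $\R^d$, so the algorithm needs nothing further. For Brownian motion, the case used in \cite{PFJR}, both the integrability condition and the restriction on $k$ can be dropped.

\begin{theorem}\label{thm:BM}
Let $M=\R^d$ and $A=0$. Let $\pi$ be any smooth positive probability density with $\Delta\pi/\pi$ bounded below, and choose $\lambda$ in \eqref{eq:kappa} so that $\inf\kappa>0$. Then the conclusions of Theorem \ref{thm:main} hold for every $k\ge0$.
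\end{theorem}

Next we drop $\lambda$-positivity. Let $\lambda_0$ be the infimum of the principal Dirichlet eigenvalues of $-L$ on smooth relatively compact domains, where $L=\frac12\Delta+b\cdot\nabla-\kappa$. We call a quasi-stationary distribution \textit{minimal} if its rate is $\lambda_0$. A quasi-limiting distribution is always minimal, because $\lambda_0$ is the decay rate of the transition density; see \cite[Chapter 4]{Pinsky}. We write $x\to\infty$ when $x$ leaves every compact subset of $M$.

\begin{theorem}\label{thm:select}
Let $k=0$ and suppose that $\pi$ is minimal.
\begin{enumerate}[(i)]
\item Almost surely $n/T_n\to\lambda_0$. For each bounded measurable $f$ and $u>0$, almost surely $\mu_t(P_uf)-e^{-\lambda_0u}\mu_t(f)\to0$.
\item Suppose also that $\P_x(Y\text{ visits }K\text{ before time }u)\to0$ as $x\to\infty$, for each compact $K$ and each $u>0$, and that
\begin{equation}\label{eq:sep}
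\liminf_{x\to\infty}\big|\P_x(\tau>u)-e^{-\lambda_0u}\big|>0\quad\text{for some }u>0.
\end{equation}
Then almost surely $(\mu_t)_{t\ge1}$ is tight and all its limit points as $t\to\infty$ are minimal quasi-stationary distributions.
\end{enumerate}
\end{theorem}

\begin{remark}
Brownian motion with drift $-1$ on $(0,\infty)$, killed at $0$, is not $\lambda$-positive and has a continuum of quasi-stationary distributions. Part (ii) shows that $\mu_t$ converges to the minimal one, $xe^{-x}\dif x$. For the Fleming--Viot system the corresponding result is proved in \cite{Tough}. Condition \eqref{eq:sep} is the analogue of the condition $\lim\kappa\neq\lambda_0$ of \cite{KS}.
\end{remark}

It is natural to hope that $\mu_t$ converges whenever a quasi-limiting distribution exists. This is false, for two different reasons.

\begin{theorem}\label{thm:counter}
There are examples of the following kinds with $M=\R$ and $\frac12\le\kappa\le5$.
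\begin{enumerate}[(i)]
\item The conditions of Corollary \ref{cor:qsmc} on $A$ and $\pi$ hold, but for every $k>0$, with positive probability, $\mu_t(K)\to0$ for all compact $K$.
\item A quasi-limiting distribution $\pi$ exists, but for $k=0$, $X_0=0$ and $\mu_0=\delta_0$, almost surely $\mu_t$ does not converge to $\pi$.
\end{enumerate}
\end{theorem}

The algorithm goes back to Aldous, Flannery and Palacios \cite{AFP} for finite chains, and was extended to chains on compact spaces in \cite{BCP}. The two closest results for noncompact spaces both have $k=0$. Mailler and Villemonais \cite{MV} treat diffusions on $\R^d$ with bounded killing and an inward drift strong enough to supply a Foster--Lyapunov function. Bena\"im, Champagnat and Villemonais \cite{BCV} treat hard killing in a bounded $C^2$ domain; see \cite{PR} for a discretised version. These papers allow less regular coefficients than we do. They rely on uniform convergence to quasi-stationarity, and they do not cover killed Brownian motion on $\R^d$. Selection for reinforced processes is also the subject of the recent preprint \cite{BBG}. We have not been able to consult its text, and so cannot compare it with Theorem \ref{thm:select}.

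In place of the ODE method of \cite{WRS} we use the Athreya--Karlin embedding \cite{AK} of an urn in continuous time. The urn viewpoint is that of \cite{AFP,MV}. Strong laws for branching processes, such as \cite{AH,Nerman,BBC}, ask for an $L\log L$ condition or for quantitative control of the mean, and neither is assumed here. Two arguments replace them. One is a maximal inequality which needs only first moments. The other shows that the spine criterion of \cite{LPP}, whose sharp form for countably many types is in \cite{AD}, holds automatically for killed diffusions. The proof of Theorem \ref{thm:select} adapts the ratio limit argument of Kingman and Orey \cite{KO}.

Section \ref{sec:prelim} sets up the urn. Sections \ref{sec:max} and \ref{sec:nondeg} prove Theorem \ref{thm:main} and its corollary. Sections \ref{sec:BM}, \ref{sec:select} and \ref{sec:counter} prove the other three theorems in turn, and Section \ref{sec:comments} lists what remains open.

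\section{Preliminaries}\label{sec:prelim}
\subsection{General background}\label{sec:back}
\begin{assumption}\label{as:M}
$M$ is a connected $d$-dimensional $C^\infty$ Riemannian manifold without boundary. The vector field $b$ and the function $\kappa\ge0$ are $C^\infty$.
\end{assumption}
\begin{assumption}\label{as:pi}
$\pi$ is a probability measure with $\pi P_t=e^{-\lambda t}\pi$ for all $t\ge0$, where $\lambda>0$.
\end{assumption}
\begin{assumption}\label{as:init}
$X_0=x_0$ is an arbitrary point of $M$, and $\mu_0$ has compact support.
\end{assumption}

The semigroup $P_t$ has a smooth positive density $p_t(x,y)$ and maps bounded measurable functions to continuous ones. In particular $\pi$ is equivalent to the Riemannian measure. Put
\[
\rho=1/\lambda,\qquad \xi(f)=\int_0^\tau f(Y_t)\dif t,\qquad \Res f(x)=\E_x\xi(f).
\]
We often use the identities
\[
\Res^n=\int_0^\infty\frac{t^{n-1}}{(n-1)!}P_t\dif t,\qquad \E_x\xi(f)^2=2\Res(f\Res f)(x).
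\]
The letters $c,C$ denote positive constants which may change from line to line.

\begin{lemma}\label{lem:harnack}
Let $K$ be compact with nonempty interior. There are a compact $K'\supset K$ and a constant $C$ such that
\begin{equation}\label{eq:harnack}
p_t(x,y)\le C\big(1+t^{-d/2}1_{K'}(y)\big)\,p_{t+1}(z,y),\qquad x,z\in K,\ y\in M,\ t>0.
\end{equation}
For $f\ge0$ write $[f]=\pi(f)+\sup_{K'}f$. Then for $x\in K$,
\begin{equation}\label{eq:local}
\delta_xP_t\le Ce^{-\lambda t}\pi\quad(t\ge1),\qquad P_tf(x)\le Ce^{-\lambda t}[f]\quad(t\ge0).
\end{equation}
\end{lemma}
\pf Take a relatively compact domain $O\supset K$ and a compact neighbourhood $K'$ of $\bar O$. The parabolic Harnack inequality \cite{Moser} gives $u(t,x)\le Cu(t+1,z)$ for $x,z\in K$ and every nonnegative solution of $\partial_tu=Lu$ on $(t-1,t+2)\times O$. It applies to $u(t,x)=p_t(x,y)$ for $t\ge1$. If $y\notin K'$ it applies for all $t>0$, since $u$ may be extended by zero to negative times.

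For $y\in K'$ and $t\le1$ we have $p_{t+1}(z,y)\ge c$ by continuity. Also $p_t(x,y)\le Ct^{-d/2}$, by the local mean value inequality applied to the solution $p_\cdot(x,\cdot)$ of the forward equation, which has mass at most one. This proves \eqref{eq:harnack}, without using Assumption \ref{as:pi}. For \eqref{eq:local}, integrate over $z\in K$ against $\pi$, and for $t\le1$ use $P_tf\le\sup_{K'}f+P_t(f1_{M\setminus K'})$.\epf

Thus $\tau<\infty$ almost surely. Also $T_n\to\infty$ almost surely. Indeed, on $\{\sup T_n<\infty\}$ we have $\mu_{T_n}\ge c\mu_{T_1}$ for a random $c>0$, and the conditional Borel--Cantelli lemma then gives infinitely many lives longer than $1$.

\subsection{Urn processes}\label{sec:urn}
An \textit{urn} is an increasing process $(m_s)_{s\ge0}$ of finite measures, adapted to a filtration $(\F_s)$, of the following form. There are predictable processes $w_s>0$ and $\theta_s:\R_+\to[1,\infty)$. Killed paths, or \textit{lives}, arrive with intensity $w_s^{-1}\dif s\int m_{s-}(\mathrm dx)\P_x$, and a life arriving at time $s$ adds the measure $w_s\xi_s$, where $\xi_s=\int_0^\tau\theta_s(t)\delta_{Y_t}\dif t$. We write $\bar m_s=e^{-\rho s}m_s$.

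To turn the algorithm into an urn, take independent $\mathrm{Exp}(1)$ variables $e_n$ and set
\[
s_1=0,\qquad s_{n+1}=s_n+\frac{e_nT_n^k}{G(T_n)},\qquad m_s=G(T_n)\mu_{T_n}\ \text{ and }\ n(s)=n\ \text{ for }s\in[s_n,s_{n+1}).
\]
Then $w_s=T_n^k$ and $\theta_s(t)=(1+t/T_n)^k$ on $(s_n,s_{n+1}]$.

Call an urn \textit{regular} if there are constants $0<\beta\le\rho$, $0<w_-\le w_+$, $D\ge0$ and a finite compactly supported measure $\mu_*$ such that, with $D_s=De^{-\beta s/2}$,
\[
w_-\le e^{-(\rho-\beta)s}w_s\le w_+,\qquad\theta_s\le1+D_s,\qquad\E m_0\le\mu_*+\mu_*\Res.
\]
For $k=0$ the urn of the algorithm is regular, with $\beta=\rho$, $w_\pm=1$, $D=0$ and $\mu_*=r\mu_0+\delta_{x_0}$. In statements about regular urns, \textit{constants do not depend on $w_\pm$}. Put $\bar D_s=\int_s^\infty D_v\dif v$, $\nu=\pi+\mu_*\Res$, and
\[
N_s(f)=\sum_{\text{arrivals }v\le s}w_v\,\xi(f)-\int_0^sm_v(\Res f)\dif v.
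\]

\begin{lemma}\label{lem:moments}
A regular urn does not explode, and
\begin{equation}\label{eq:first}
\E m_s\le(\mu_*+\mu_*\Res)e^{(s+\bar D_0)\Res}\le Ce^{\rho s}(\mu_*+\nu).
\end{equation}
For $|f|\le1$ and $n\ge0$,
\begin{equation}\label{eq:second}
\E m_s(\Res^n1)\le C\rho^ne^{\rho s},\qquad\E\sup_{v\le s}N_v(\Res^nf)^2\le Cw_+(2\rho)^{2n}e^{(2\rho-\beta)s}.
\end{equation}
\end{lemma}
\pf By \eqref{eq:local} and $\mu_*\Res P_t\le\mu_*\Res$, the measure $\nu$ is finite and $\nu P_t\le Ce^{-\lambda t}\nu$. Hence $\nu\Res^n\le C\rho^n\nu$. Since $(P_tf)^2\le P_t(f^2)$, the norm of $\Res^n$ on $L^2(\nu)$ is at most $C(2\rho)^n$.

Let $u_j(s)$ be the mean of the urn stopped at its $j$th arrival. Then $u_j(s)\le\E m_0+\int_0^s(1+D_v)u_{j-1}(v)\Res\dif v$, and induction gives \eqref{eq:first} for each $u_j$. The arrival rate is $m_s(1)/w_s$, so there is no explosion. Now \eqref{eq:first} and the first bound in \eqref{eq:second} follow. Finally $\mathrm d\langle N(g)\rangle_v=2w_v\,m_v\Res(g\Res g)\dif v$ has mean at most $Cw_+e^{(2\rho-\beta)v}\nu(g^2)\dif v$. Take $g=\Res^nf$ and use Doob's inequality.\epf

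For $w>0$ and $f\ge0$ define
\[
H_wf(x)=w^{-1}\E_x\big[1-e^{-w\xi(f)}\big].
\]
This is increasing in $f$ and decreasing in $w$. Moreover $H_w(cf)=cH_{cw}f$, and $H_wf-H_wg\le\Res(f-g)$ if $f\ge g\ge0$. Let $U_s\ge0$ be absolutely continuous in $s$, with $U_s+|\partial_sU_s|$ dominated, locally in $s$, by a function integrable for every $m_t$. Then $e^{-m_s(U_s)}$ is a local martingale plus a drift of rate
\begin{equation}\label{eq:drift}
-e^{-m_s(U_s)}\,m_s\big(\partial_sU_s+\hat H_sU_s\big),\qquad H_{w_s}\le\hat H_s\le(\sup\theta_s)H_{w_s},
\end{equation}
where $\hat H_s$ is $H_{w_s}$ with $\xi_s$ in place of $\xi$.

Call $\psi\ge0$ a \textit{$\varrho$-seed} if $\psi(x)\le\E_x[1-e^{-\xi(\psi)/\varrho}]$ for all $x$. Such a function satisfies $\psi\le1$ and $\Res\psi\ge\varrho\psi$, and is a $\varrho'$-seed for all $\varrho'<\varrho$. For a finite stopping time $v$ and an $\F_v$-measurable $\bar w>0$, write
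\[
E(v,\bar w,\alpha)=\{w_{v+s}\le\bar we^{\alpha s}\text{ for all }s>0\}.
\]

\begin{lemma}\label{lem:seed}
(i) For each $\eps>0$ there is $c>0$, depending only on $\eps$, with the following property. If $0\le\phi\le1$ and $P_t\phi\ge e^{-t/((1+\eps)\varrho)}\phi$ for all $t$, then $a\phi$ is a $\varrho$-seed for $0<a\le c$.

(ii) For any nonexplosive urn and any $\varrho$-seed $\psi$,
\[
\P\Big(E(v,\bar w,\varrho),\ \liminf_{s\to\infty}e^{-\varrho s}m_s(\psi)=0\ \Big|\ \F_v\Big)\le\exp\big(-m_v(\psi)/(\varrho\bar w)\big).
\]
\end{lemma}
\pf (i) Let $z=\varrho^{-1}\int_0^{\tau\wedge\ell\varrho}\phi(Y_t)\dif t\le\ell$. For $\ell=\ell(\eps)$ large, $\E_xz\ge(1+\eps/2)\phi(x)$. So $\E_x[1-e^{-az}]\ge ae^{-a\ell}\E_xz\ge a\phi(x)$ for small $a$.

(ii) Let $U_s=e^{-\varrho s}\psi/(\varrho\bar w)$. By \eqref{eq:drift}, the process $\exp(-m_{v+s}(U_s))$, stopped when the bound on $w$ first fails, is a supermartingale. On the event in question its limit is $1$.\epf

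\section{A maximal inequality}\label{sec:max}
In this section $(m_s)$ is a regular urn. Fix a compact $K$ with nonempty interior containing the support of $\mu_*$, and let $\chi=1_{M\setminus K}$.

\subsection{Excursions from a compact set}
For $f\ge0$ with $[f]<\infty$ define
\[
S_uf=e^{-\rho u}\sum_{n\ge0}\frac{u^n}{n!}(\chi\Res)^nf,\qquad V=\int_0^\infty S_uf\dif u=\sum_{n\ge0}\lambda^{n+1}(\chi\Res)^nf.
\]

\begin{lemma}\label{lem:V}
We have $S_uf\le\rho V$ and $\Res V\le\rho V+C[f]$, and
\[
\sup_K(V+\Res V)+\int_0^\infty\sup_K\Res S_uf\dif u\le C[f].
\]
\end{lemma}
\pf The first bound follows on integrating $S_{u+t}f\ge e^{-\rho t}S_uf$ over $t$. Since $V=\lambda f+\lambda\chi\Res V$, we have $V=\lambda f$ on $K$ and $\Res V\le\rho V+1_K\Res V$. So it suffices to prove that $\sum\lambda^na_n\le C[f]$, where $a_n=\sup_K\Res(\chi\Res)^nf$.

Let $\zeta$ be the restriction of $\pi$ to $K$. Iterating $\pi=\lambda\zeta\Res+\lambda\pi\chi\Res$ gives $\zeta(\Res V)\le\pi(f)$. Hence
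\[
\zeta(\Res^{i+1}V)\le\rho\,\zeta(\Res^iV)+\pi\Res^i(1_K\Res V)\le\rho\,\zeta(\Res^iV)+\rho^i\pi(f),
\]
and so $\zeta(\Res^iV)\le i\rho^{i-1}\pi(f)$ for $i\ge1$. Fix an integer $j\ge1+d/2$. By \eqref{eq:harnack}, $\delta_x\Res^j\le C\zeta\Res^j$ for $x\in K$. For $n\ge j$ we have $\Res(\chi\Res)^nf\le\Res^j(\chi\Res)^{n-j+1}f$, so $\sum_{n\ge j}\lambda^na_n\le C\zeta(\Res^jV)\le C\pi(f)$. For $n<j$, \eqref{eq:local} gives $a_n\le C[f]$.\epf

By this lemma and the first inequality in \eqref{eq:first}, $\E m_0(V)\le C[f]$ and $\E m_s(V+\Res V)<\infty$ for all $s$. However, $\pi(V)$ may be infinite, so $V$ cannot be used as an ordinary Lyapunov function.

\subsection{Bounding the supremum}
\begin{proposition}\label{prop:max}
For $f\ge0$, $a\ge1$ and $y>0$,
\[
\P\Big(\sup_s\bar m_s(f)>y,\ \sup_s\bar m_s(K)\le a\Big)\le C\Big(a+\log\frac{w_+}{w_-}\Big)\frac{[f]}{y}.
\]
\end{proposition}
The proof compares the Laplace transforms of $\bar m_t(f)$ at $1$ and at $2$. Doubling the argument has the same effect as a shift of time, so the differences telescope.

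\medskip
\pf By homogeneity take $y=2e$. We may assume that $a[f]$ is below a small constant. Let $\sigma=\inf\{s:\bar m_s(K)>a\}$, and modify the urn so that after $\sigma$ no lives start from $K$. This changes neither the event nor the validity of \eqref{eq:first}. Put $\chi_v=1$ for $v\le\sigma$ and $\chi_v=\chi$ for $v>\sigma$.

\textit{Step 1: three deterministic equations.} Let
\[
\cH^-_v=H_{2w_+e^{-\beta v}},\qquad\cH^0_v=H_{w_-e^{-\beta v}},\qquad\cH^+_v=(1+D_v)\cH^0_v.
\]
For $\bullet\in\{-,0,+\}$ and $0\le v\le t$, let $U_v=U^{\bullet,t}_v$ be the solution of
\[
U_v=e^{-\rho(t-v)}f+\chi\int_v^te^{-\rho(u-v)}\cH^\bullet_uU_u\dif u
\]
obtained by increasing iteration from $0$. Then $U^-\le U^0\le U^+$. Let $I^0$ and $I^+$ be the solutions with $\cH^\bullet_u$ replaced by $\Res$ and by $(1+D_u)\Res$. Then
\begin{equation}\label{eq:lin}
U^{0,t}_v\le I^{0,t}_v=S_{t-v}f,\qquad U^{+,t}_v\le I^{+,t}_v\le e^{\rho z}S_{t-v+z}f\quad\text{for any }z\ge\bar D_v.
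\end{equation}
On $\{V<\infty\}$ we have $\cH^+_vU^+_v-\cH^0_vU^0_v\le D_v\Res U^+_v+\Res(U^+_v-U^0_v)$, and the same holds for the iterates. Induction along the iteration therefore gives
\begin{equation}\label{eq:diff}
U^+_v-U^0_v\le I^+_v-I^0_v,\qquad\cH^+_vU^+_v-\cH^0_vU^0_v\le(1+D_v)\Res I^+_v-\Res I^0_v.
\end{equation}

On $K$ define $J^\bullet_v=\int_v^\infty\cH^\bullet_vU^{\bullet,t}_v\dif t$. By \eqref{eq:lin} and \eqref{eq:diff},
\[
0\le J^-_v\le J^0_v\le\Res V,\qquad0\le J^+_v-J^0_v\le\big((1+D_v)e^{\rho\bar D_v}-1\big)\Res V.
\]
With $h=\beta^{-1}\log(2w_+/w_-)$ we have $\cH^-_{v+h}=\cH^0_v$, and hence $J^-_{v+h}=J^0_v$. Thus $\int_0^\infty(J^0_v-J^-_v)\dif v\le h\Res V$. Altogether
\begin{equation}\label{eq:tele}
\int_0^\infty(J^+_v-J^-_v)\dif v\le C(1+h)[f]\quad\text{on }K.
\end{equation}

\textit{Step 2: a variance bound.} For $v\le t$ put
\[
A^{\bullet,t}_v=m_0(U^{\bullet,t}_0)+\int_0^{v\wedge\sigma}\bar m_u\big(1_K\cH^\bullet_uU^{\bullet,t}_u\big)\dif u,\qquad A^\bullet_t=A^{\bullet,t}_t.
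\]
By \eqref{eq:lin} with $z=\bar D_0$ and Lemma \ref{lem:V}, $0\le A^-_t\le A^+_t\le C_1(m_0(V)+a[f])$. We may assume $C_1a[f]\le\frac12$. The event $\Omega_0=\{C_1m_0(V)\le\frac12\}\in\F_0$ has probability at least $1-C[f]$, and on it $A^+_t\le1$ for all $t$.

For $i=1,2$ write $\hat H^i_vU=i^{-1}e^{\rho v}\hat H_v(ie^{-\rho v}U)$. Regularity gives $\hat H^1_v\le\cH^+_v$ and $\hat H^2_v\ge\cH^-_v$. As in \eqref{eq:drift}, the process $\mathcal E_v=\exp\{i(A^{\bullet,t}_v-\bar m_v(U_v))\}$ starts at $1$ and has drift
\[
i\,\mathcal E_v\,\bar m_v\big(\chi_v(\cH^\bullet_vU_v-\hat H^i_vU_v)\big).
\]
On $\Omega_0$ it is bounded. It is a submartingale for $(i,\bullet)=(1,+)$ and a supermartingale for $(i,\bullet)=(2,-)$. Therefore
\[
\E\big[e^{A^+_t-\bar m_t(f)};\Omega_0\big]\ge\P(\Omega_0)\ge\E\big[e^{2A^-_t-2\bar m_t(f)};\Omega_0\big].
\]
Expanding the square,
\[
\E\big[(e^{A^+_t-\bar m_t(f)}-1)^2;\Omega_0\big]\le\E\big[(e^{2A^+_t}-e^{2A^-_t})e^{-2\bar m_t(f)};\Omega_0\big]\le2e^2\,\E[A^+_t-A^-_t].
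\]
Hence $\P(\bar m_t(f)\ge2,\ \Omega_0)\le C\,\E[A^+_t-A^-_t]$.

\textit{Step 3: integration over $t$.} By \eqref{eq:first}, \eqref{eq:lin} and \eqref{eq:tele},
\[
\int_0^\infty\E[A^+_t-A^-_t]\dif t\le C\,\E m_0(V)+C\int_K\int_0^\infty(J^+_v-J^-_v)\dif v\dif(\mu_*+\nu)\le C(1+h)[f].
\]
If $\bar m_s(f)>2e$, then $\bar m_t(f)\ge2$ for all $t\in[s,s+\lambda]$, because $m$ increases. The result follows from Markov's inequality for the Lebesgue measure of $\{t:\bar m_t(f)\ge2\}$.\epf

\subsection{Convergence of regular urns}
\begin{proposition}\label{prop:conv}
Assume \eqref{eq:pos}. Then $Z=\lim\bar m_s(\varphi)$ exists and is finite almost surely. For every locally bounded $f\ge0$ with $\pi(f)<\infty$ we have $\bar m_s(f)\to Z\pi(f)$ almost surely. Moreover
\begin{equation}\label{eq:total}
\P\Big(\sup_s\bar m_s(1)>y\Big)\le\frac Cy\Big(\sqrt y+\log\frac{w_+}{w_-}\Big),\qquad y\ge1.
\end{equation}
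\end{proposition}
\pf Since $\Res\varphi=\rho\varphi$, the process $e^{\rho\bar D_s}\bar m_s(\varphi)$ is a nonnegative supermartingale. So $Z$ exists and $\P(\sup_s\bar m_s(K)>a)\le C/a$. Proposition \ref{prop:max} with $a=\sqrt y$ gives \eqref{eq:total}.

Let $K_j$ be a compact exhaustion of $M$, and let $f_j=(f+\varphi)1_{M\setminus K_j}$. Then $[f_j]\to0$. By Proposition \ref{prop:max} and monotonicity in $j$,
\begin{equation}\label{eq:tight}
\lim_{j\to\infty}\sup_s\bar m_s(f_j)=0\quad\text{almost surely.}
\end{equation}

Let $g\ge0$ be bounded with compact support. The Markov semigroup $e^{\lambda t}\varphi^{-1}P_t\varphi$ has positive densities and the invariant probability measure $\varphi\pi$. By Doob's theorem \cite[Theorem 4.2.1]{DZ}, its transition probabilities converge to $\varphi\pi$ on every Borel set. So $e^{\lambda t}P_tg\to\pi(g)\varphi$ pointwise, hence in $L^1(\pi)$ by domination, and hence locally uniformly by \eqref{eq:local}. Averaging $t$ over a Gamma$(n,\lambda)$ law, $(\lambda\Res)^ng\to\pi(g)\varphi$ locally uniformly.

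Write $\ell(g)=\liminf_s\bar m_s(g)$. We have
\[
m_s(\Res^ng)\ge\int_0^sm_v(\Res^{n+1}g)\dif v+N_s(\Res^ng),
\]
and the last term is $o(e^{\rho s})$ by \eqref{eq:second} and Borel--Cantelli. Thus $\ell(\Res^ng)\ge\lambda\ell(\Res^{n+1}g)$, and so $\ell(g)\ge\ell((\lambda\Res)^ng)$. Letting $n\to\infty$ gives $\ell(g)\ge\pi(g)\ell(\varphi1_{K_j})$ for every $j$. By \eqref{eq:tight}, $\ell(g)\ge Z\pi(g)$.

By monotone approximation this bound holds almost surely for any given $g\ge0$. Apply it to $f1_{K_j}$ and to $C\varphi-f1_{K_j}$, with $C$ large enough that the latter is nonnegative. We get $\bar m_s(f1_{K_j})\to Z\pi(f1_{K_j})$, and \eqref{eq:tight} completes the proof.\epf

\section{Nondegeneracy of the limit}\label{sec:nondeg}
\subsection{The spine}
It remains to show that $Z>0$. The usual sufficient condition would involve $\pi(\varphi\log^+\varphi)$, about which we know nothing. Instead we use the fact that $P_t1\le1$ prevents $\log\varphi$ from decreasing quickly along the spine. By stationarity it then cannot grow linearly either.

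\begin{lemma}\label{lem:spine}
Assume \eqref{eq:pos} and let $0\le\alpha<\rho$. There is a measurable $\varphi_0>0$ such that, for every nonexplosive urn with $m_s(\varphi)<\infty$ for all $s$,
\[
\P\Big(E(v,\bar w,\alpha),\ \liminf_{s\to\infty}\bar m_s(\varphi)=0\ \Big|\ \F_v\Big)\le\exp\big(-m_v(\varphi_0)/\bar w\big).
\]
If $\varphi$ is bounded, then $\varphi_0\ge c\varphi$.
\end{lemma}
\pf Define a Markov chain $(z_j)$, with law $\tilde\P$, as follows. Given $z_{j-1}=x$, choose a life $\omega_j$ and a time $t_j$ from the probability measure
\[
\lambda\,\frac{\varphi(\omega(t))}{\varphi(x)}\,1_{\{t<\tau(\omega)\}}\,\P_x(\mathrm d\omega)\dif t,
\]
and set $z_j=\omega_j(t_j)$. Let $\Xi_j$ be the value of $\xi(\varphi)$ on $\omega_j$. Then $t_j\sim\mathrm{Exp}(\lambda)$, and $\varphi\pi$ is invariant.

Start the chain from $\varphi\pi$. We have
\[
\tilde\E\Big[e^{-\lambda t_1}\frac{\varphi(z_0)}{\varphi(z_1)}\ \Big|\ z_0\Big]=\lambda\int_0^\infty e^{-\lambda t}P_t1(z_0)\dif t\le1,
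\]
so $\log\varphi(z_0)-\log\varphi(z_1)$ has integrable positive part. By Birkhoff's theorem, $j^{-1}(\log\varphi(z_0)-\log\varphi(z_j))$ converges almost surely in $[-\infty,\infty)$. By stationarity it tends to $0$ in probability. So $\log\varphi(z_j)=o(j)$ almost surely.

Under $\P_\pi$ the lifetime is exponential and $\xi(\varphi)$ has mean $\rho$. The Cauchy--Schwarz and Markov inequalities give
\[
\tilde\P\big(\varphi(z_j)\le e^{\eps j},\ \Xi_j>e^{3\eps j}\big)\le\lambda e^{\eps j}\,\E_\pi\big[\tau;\ \xi(\varphi)>e^{3\eps j}\big]\le Ce^{-\eps j/2}.
\]
Hence $\log^+\Xi_j=o(j)$ almost surely. This holds from every starting point, since the law of $z_1$ is absolutely continuous with respect to $\varphi\pi$.

Let $\beta=\rho-\alpha$, and let $(\sigma_j)$ be an independent Poisson process of rate $\rho$. Then $\Sigma=\sum_je^{-\beta\sigma_j}\Xi_j<\infty$ almost surely, so
\[
\varphi_s(x):=\varphi(x)\,\tilde\E_x\exp(-e^{-\beta s}\Sigma)>0.
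\]
Conditioning on the first step shows that $U_s=e^{-\rho s}\varphi_s/\bar w$ satisfies
\[
U_s(x)=\int_s^\infty\E_x\big[\xi(U_t)\exp(-e^{-\beta t}\xi(\varphi))\big]\dif t.
\]
If $w\le\bar we^{\alpha s}$, then $wU_s\le e^{-\beta s}\varphi$. Since $ze^{-z}\le1-e^{-z}$, it follows that $-\partial_sU_s\le H_wU_s$. We conclude as in Lemma \ref{lem:seed}(ii).

If $\varphi$ is bounded, then $\tilde\E_x\Xi_1=2\Res(\varphi^2)(x)/\varphi(x)\le2\rho\|\varphi\|_\infty$. So $\sup_x\tilde\E_x\Sigma<\infty$, and Jensen's inequality gives $\varphi_0\ge c\varphi$.\epf

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:realtime}
For $k=0$ we have $w\equiv1$, so $\P(Z=0\mid\F_v)\le e^{-m_0(\varphi_0)}<1$ for all $v$. By L\'evy's zero--one law, $Z>0$ almost surely.

We now return to the time scale of $X$. This step works for any $k$, provided that $\bar m_s(f)\to Z\pi(f)$ with $Z>0$. For $f\ge0$ and $t\in[T_n,T_{n+1}]$,
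\[
m_{s_{n+1}-}(f)\le G(t)\mu_t(f)\le m_{s_{n+1}}(f).
\]
Multiplied by $e^{-\rho s_{n+1}}$, both bounds tend to $Z\pi(f)$. Dividing by the same expression for $f=1$ gives $\mu_t(f)\to\pi(f)$.

Next, $T_{n(s)}\sim ce^{\rho s/(k+1)}$ for a random $c>0$. The counting process $n(s)$ is asymptotic to its compensator, which is
\[
\int_0^s\frac{G(T_{n(v)})}{T_{n(v)}^k}\dif v\sim\int_0^s\frac{T_{n(v)}}{k+1}\dif v\sim\lambda T_{n(s)}.
\]
So $n/T_n\to\lambda$.\epf

\subsection{Proof of Corollary \ref{cor:qsmc}}\label{sec:cor}
Let $\varphi$ be the multiple of $\pi e^{-2A}$ with $\pi(\varphi)=1$. By \eqref{eq:kappa}, $L\varphi=-\lambda\varphi$. So $e^{\lambda t}\varphi^{-1}P_t\varphi$ is the heat semigroup of $M$ weighted by $\varphi\pi$. A complete weighted manifold of finite measure is stochastically complete \cite[Theorem 11.8]{Grig}, which gives \eqref{eq:pos}. Since $P_t$ is symmetric for $e^{2A}\dif x$, Assumption \ref{as:pi} follows as well.\epf

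\section{Polynomial weights}\label{sec:BM}
We now prove Theorem \ref{thm:BM}. Put $\underline\kappa=\inf\kappa>0$. Since $\Delta\pi\ge-2\lambda\pi$, the mean value inequality for subsolutions gives $\pi(x)\le C\int_{|y-x|<1}\pi(y)\dif y\le C$. By Section \ref{sec:cor}, Assumption \ref{as:pi} and \eqref{eq:pos} hold, with $\varphi$ bounded.

For $k>0$ the urn is not known in advance to be regular, and Theorem \ref{thm:counter}(i) shows that the particle can escape. What excludes this here is that killed Brownian motion can survive for a long time only near a ball with a small Dirichlet eigenvalue; compare \cite{Simon}.

\subsection{Seeds for Brownian motion}
Let $\vartheta=k/(k+1)$, and fix $\eps>0$ with $\vartheta(1+\eps)^2\le1-2\eps$. For each ball with rational centre and radius, fix an orthonormal basis of Dirichlet eigenfunctions of $L$. Consider the countably many functions $a|\phi|/\|\phi\|_\infty$, with $\phi$ in one of these bases and $a>0$ rational. Let $\mathcal S_\varrho$ be the set of those which are $\varrho$-seeds, and let $\Psi_\varrho$ be its supremum, or $0$ if it is empty.

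Then $0\le\Psi_\varrho\le1$, $\Res\Psi_\varrho\ge\varrho\Psi_\varrho$, and $\Psi_\varrho$ is nonincreasing in $\varrho$. Integrating against $\pi$ shows that $\Psi_\varrho=0$ for $\varrho>\rho$.

\begin{lemma}\label{lem:BM}
There is $C_0=C_0(d,\eps)$ such that $\lim_{\varrho\downarrow0}\Psi_\varrho\ge1/C_0$ everywhere, and such that for each $\varrho>0$ there is a function $1\le h\le C_0$ with
\begin{equation}\label{eq:h}
\Res h\le(1+\eps)\varrho\,(h-1)+C_0\Res\Psi_\varrho.
\end{equation}
\end{lemma}
\pf Put $\varrho_1=(1+\eps)\varrho$. We claim that there are $N$ and $c$, depending only on $d$ and $\eps$, such that
\begin{equation}\label{eq:good}
P_{N\varrho_1}1(x)\ge\tfrac12e^{-N}\quad\Longrightarrow\quad\Psi_\varrho(x)\ge c.
\end{equation}
The argument uses only $\kappa\ge0$, so we may rescale to $\varrho_1=1$. Take a ball $B$ of our family lying between the balls about $x$ of radii $2\sqrt dN$ and $4\sqrt dN$. Brownian motion from $x$ leaves $B$ by time $N$ with probability at most $4de^{-2N}$. So for large $N$ the Dirichlet expansion in $B$ satisfies
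\[
\sum_je^{-\lambda_jN}\phi_j(x)\langle\phi_j,1\rangle\ge\tfrac14e^{-N}.
\]
Let $\ell=(1+\eps)/(1+\eps/2)>1$. The heat kernel is at most $1$ at times $1$ and $2$. Hence the terms with $\lambda_j>\ell$ contribute at most $e^{-\ell(N-1)}|B|^{1/2}$, which is below $\frac18e^{-N}$ for large $N$. For the same reason there are at most $e^\ell|B|$ other terms, and they have $\|\phi_j\|_\infty\le e^\ell$. So one of them has $|\phi_j(x)|\ge c\|\phi_j\|_\infty$. As $P_t|\phi_j|\ge e^{-\ell t}|\phi_j|$, Lemma \ref{lem:seed}(i) gives \eqref{eq:good}.

The first assertion now follows, since $P_t1(x)\to1$ as $t\to0$. For the second, let $h_0=\varrho_1^{-1}\int_0^{N\varrho_1}e^{t/\varrho_1}P_t1\dif t$. Integrating the derivative of $e^{t/\varrho_1}\Res P_t1$ and using \eqref{eq:good},
\[
\Res h_0-\varrho_1h_0=\Res\big(e^NP_{N\varrho_1}1-1\big)\le-\tfrac12\Res1+c^{-1}e^N\Res\Psi_\varrho.
\]
Take $h=1+2h_0$.\epf

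\subsection{Proof of Theorem \ref{thm:BM}}
Let $k>0$. The death times of $X$ contain a Poisson process of rate $\underline\kappa$. So almost surely $T_n=O(n)$ and $\tau_{n+1}:=T_{n+1}-T_n=O(\log T_n)$. It follows that $s_n\to\infty$, and that for a random $C$,
\begin{equation}\label{eq:theta}
\theta_{s_{n+1}}(\tau_{n+1})\le1+CT_n^{-1/2},\qquad C^{-1}m_{s-}(1)^\vartheta\le w_s\le(k+1)m_{s-}(1)^\vartheta.
\end{equation}

\subsubsection{The total mass grows exponentially}
Fix $n$. By Lemma \ref{lem:BM} we can choose an $\F_{s_n}$-measurable rational $\varrho>0$ such that $\Psi=\Psi_\varrho$ satisfies $\mu_{T_n}(\Psi)\ge1/(2C_0)$. For $s\ge s_n$ put
\[
\tilde h=h+\frac{C_0}{\eps}\Psi,\qquad F_s=\frac{m_s(\tilde h)^\vartheta}{m_s(\Psi)},\qquad q_s=\frac{m_s(\Res\Psi)}{m_s(\Psi)}\ge\varrho.
\]
By \eqref{eq:h}, $m_s(\Res\tilde h)\le(1+\eps)q_sm_s(\tilde h)$.

Call a life \textit{long} if $\theta_s(\tau)>1+\eps$, and send $F$ to $0$ when a long life arrives. The relative jump of $F$ at any arrival is then at most $\vartheta(1+\eps)y-x+x^2$, where $x=w_s\xi(\Psi)/m_{s-}(\Psi)$ and $y=w_s\xi(\tilde h)/m_{s-}(\tilde h)$. Since $\E_\cdot\,\xi(\Psi)^2\le2\Res\Psi/\underline\kappa$, the drift of $F$ is at most
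\[
q_sF_s\Big(\vartheta(1+\eps)^2-1+\frac{2(k+1)}{\underline\kappa}F_s\Big).
\]
This is at most $-\eps\varrho F_s$ while $F_s\le F_*:=\eps\underline\kappa/(2k+2)$. So $e^{\eps\varrho(s-s_n)}F_s$, stopped when it exceeds $F_*$, is a supermartingale. Its initial value is at most $CG(T_n)^{\vartheta-1}$, where $C$ is deterministic and does not depend on $\varrho$ or $n$. Hence the probability that it ever exceeds $F_*$ tends to $0$ as $n\to\infty$.

By \eqref{eq:theta} there are only finitely many long lives, and $F_s\ge m_s(1)^{\vartheta-1}$ until one arrives. Thus
\begin{equation}\label{eq:growth}
\liminf_{s\to\infty}s^{-1}\log m_s(1)>0\quad\text{almost surely.}
\end{equation}

\subsubsection{An upper bound on the growth}
Let $\varrho_*\in[0,\rho]$ be the supremum of the rational $\varrho>0$ with $\limsup_n\mu_{T_n}(\Psi_\varrho)>0$, where $\sup\emptyset=0$. We claim that almost surely, for each rational $\varrho'>\varrho_*$, there is a random $C$ with
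\begin{equation}\label{eq:window}
m_s(1)\le C\,m_v(1)\,e^{(1+\eps)\varrho'(s-v)}\quad\text{for all }s\ge v\ge0.
\end{equation}
Let $g=h-C_0\Psi_{\varrho'}$, with $h$ corresponding to $\varrho'$. On $\{\varrho_*<\varrho'\}$, for large $s$ we have $m_s(g)\ge m_s(h-1)+\frac12m_s(1)$. By \eqref{eq:h}, $m_s(\Res g)\le(1+\eps)\varrho'm_s(g)$ for such $s$. The local martingale
\[
\int_0^s1_{\{m_{v-}(g)\ge m_{v-}(1)/2\}}\frac{\mathrm dN_v(g)}{m_{v-}(g)}
\]
has predictable variation at most $C\int_0^\infty m_v(1)^{\vartheta-1}\dif v$. This is finite by \eqref{eq:growth}, so the martingale converges.

By \eqref{eq:theta}, for large $n$ the relative jump of $m(g)$ at $s=s_{n+1}$ differs from $w_s\xi(g)/m_{s-}(g)$ by at most $C\tau_{n+1}T_n^{-3/2}$, which is summable. Using $\log(1+x)\le x$, we get
\[
\log m_s(g)-\log m_v(g)\le(1+\eps)\varrho'(s-v)+C
\]
for all large $v\le s$. This proves \eqref{eq:window}. Together with \eqref{eq:growth} it shows that $\varrho_*>0$ almost surely.

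\subsubsection{The particle does not escape}
Choose rationals $0<\varrho<\varrho_*<\varrho'$ with $\alpha:=\vartheta(1+\eps)\varrho'<\varrho$. By \eqref{eq:theta} and \eqref{eq:window}, for some integer $\Lambda$,
\begin{equation}\label{eq:A1}
w_s\le\Lambda w_ve^{\alpha(s-v)}\quad\text{for all }s\ge v>0.
\end{equation}
Since $\varrho<\varrho_*$, there is a rational $c>0$ with $\mu_{T_n}(\Psi_\varrho>c)>c$ infinitely often. If $\psi\in\mathcal S_\varrho$ and $\psi(x)>c$, the seed inequality gives $\P_x(\xi(\psi)>c\varrho/2)\ge c/2$. By the conditional Borel--Cantelli lemma,
\begin{equation}\label{eq:A2}
\limsup_{n\to\infty}\ \sup_{\psi\in\mathcal S_\varrho}m_{s_n}(\psi)/w_{s_n}>0.
\end{equation}

Now fix deterministic values of $\alpha<\varrho\le\rho$ and $\Lambda$. Let $\mathcal A$ be the event that \eqref{eq:A1} and \eqref{eq:A2} hold and $\liminf\bar m_s(\varphi)=0$. Almost surely on $\mathcal A$, $\P(\mathcal A\mid\F_{s_n})\to1$. By Lemma \ref{lem:spine} with $\bar w=\Lambda w_{s_n}$, this forces $m_{s_n}(\varphi)=o(w_{s_n})$ on $\mathcal A$.

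Each $\psi\in\mathcal S_\varrho$ is bounded by a multiple of $\varphi$, so $e^{-\varrho s_n}m_{s_n}(\psi)\to0$ on $\mathcal A$. Lemma \ref{lem:seed}(ii) then gives
\[
\P(\mathcal A\mid\F_{s_n})\le\inf_{\psi\in\mathcal S_\varrho}\exp\Big(-\frac{m_{s_n}(\psi)}{\varrho\Lambda w_{s_n}}\Big).
\]
By \eqref{eq:A2} this does not tend to $1$ on $\mathcal A$. So $\P(\mathcal A)=0$. There are only countably many choices of the parameters, and therefore
\begin{equation}\label{eq:noescape}
\liminf_{s\to\infty}\bar m_s(\varphi)>0\quad\text{almost surely.}
\end{equation}

\subsubsection{Concluding the proof}
Condition on the first life, so that $m_0$ is a fixed compactly supported measure. Let $\beta=\rho/(k+1)$. As $\varphi$ is bounded, \eqref{eq:noescape} gives $\inf_se^{-\beta s}T_{n(s)}>0$. Given $\delta>0$, \eqref{eq:theta} lets us choose constants $w_-$ and $D$ so that, with probability at least $1-\delta$, we have $w_s\ge w_-e^{(\rho-\beta)s}$ for all $s$ and $\theta_s(\tau)\le1+D_s$ at all arrivals.

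For large $y$ set $w_+=(k+1)y^\vartheta$. Build a regular urn $m'$ from the same lives as $m$, with $\theta_s$ replaced by $\theta_s\wedge(1+D_s)$. Once this truncation has affected a life, or $e^{-(\rho-\beta)s}w_s$ has left $[w_-,w_+]$, let $m'$ continue independently with $w_s=w_-e^{(\rho-\beta)s}$ and $\theta\equiv1$.

On the above event $m'=m$ up to and including the first time that $\bar m_s(1)>y$. By \eqref{eq:total}, $\P(\sup_s\bar m'_s(1)>y)\to0$ as $y\to\infty$. So for large $y$ the two urns agree forever with probability at least $1-2\delta$. Proposition \ref{prop:conv} therefore gives $\bar m_s(f)\to Z\pi(f)$ almost surely, and $Z>0$ by \eqref{eq:noescape}. Section \ref{sec:realtime} completes the proof.\epf

\section{Selection of the minimal quasi-stationary distribution}\label{sec:select}
Here $k=0$ and $\lambda=\lambda_0$, and we do not assume \eqref{eq:pos}.

\subsection{Proof of Theorem \ref{thm:select}(i)}
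Let $\varrho<\rho$. By Lemma \ref{lem:seed}(i), a small multiple $\psi$ of the principal Dirichlet eigenfunction of a large domain containing $x_0$ is a $\varrho$-seed. Since $m_0(\psi)>0$, Lemma \ref{lem:seed}(ii) and L\'evy's law give $\liminf e^{-\varrho s}m_s(\psi)>0$. Hence
\begin{equation}\label{eq:rate}
m_s(1)\ge e^{\rho s-o(s)}\quad\text{almost surely.}
\end{equation}
Let $|f|\le1$. By \eqref{eq:second} and Borel--Cantelli there is a random $C$ such that, for all $s\ge1$ and $n\ge0$,
\begin{equation}\label{eq:as}
m_s(\Res^n1)\le Cs^2(1+n)^2\rho^ne^{\rho s},\qquad\sup_{t\le s}|N_t(\Res^nf)|\le Cs^2(3\rho)^ne^{\rho s/2}.
\end{equation}
Put $u=s/10$ and $v=s-u$, and iterate the identity
\[
m_s(f)=m_v(f)+\int_v^sm_t(\Res f)\dif t+N_s(f)-N_v(f).
\]
By \eqref{eq:as} the remainder vanishes, and for $i=0,1$,
\[
m_s(\Res^if)=\sum_{n\ge0}\frac{u^n}{n!}m_v(\Res^{n+i}f)+O(s^2e^{4\rho s/5}).
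\]
Consequently
\[
|m_s(\Res f-\rho f)|\le\sum_{n\ge0}\Big|\frac nu-\rho\Big|\frac{u^n}{n!}m_v(\Res^n1)+O(s^2e^{4\rho s/5}).
\]
The terms with $|n/u-\rho|\le\delta$ sum to at most $\delta m_s(1)+O(s^2e^{4\rho s/5})$. By \eqref{eq:as} and the Chernoff bound for a Poisson$(\rho u)$ variable, the others sum to $O(e^{(\rho-c)s})$, with $c=c(\delta)>0$. With \eqref{eq:rate} this gives
\begin{equation}\label{eq:inv}
m_s(\Res f-\rho f)=o(m_s(1))\quad\text{almost surely.}
\end{equation}

Taking $f=1$ and using \eqref{eq:as} again,
\[
T_{n(s)}\sim m_s(1)\sim\int_0^sm_t(\Res1)\dif t\sim\rho\int_0^sm_t(1)\dif t\sim\rho\,n(s).
\]
So $n/T_n\to\lambda$. In particular $\mu_t-\mu_{T_n}\to0$ in total variation, uniformly over $t\in[T_n,T_{n+1}]$.

Finally fix $u>0$, and let $F=P_uf-e^{-\lambda u}f$ and $h=\int_0^ue^{-\lambda(u-t)}P_tf\dif t$. Integrating the derivative of $e^{-\lambda(u-t)}\Res P_tf$ gives $\Res F=\lambda\Res h-h$. So the bounded function $g=F-\lambda h$ satisfies $g-\lambda\Res g=F$. By \eqref{eq:inv} applied to $g$, $\mu_t(F)\to0$.\epf

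\subsection{Proof of Theorem \ref{thm:select}(ii)}
Let $\mu$ be a vague limit of $\mu_{t_j}$, where $t_j\to\infty$. For $f$ continuous with compact support, $P_uf$ is continuous and vanishes at infinity. Applying (i) to countably many $f$ and $u$, we find that almost surely every such $\mu$ satisfies $\mu P_u=e^{-\lambda u}\mu$ for all $u$. It remains to show that $\mu(1)=1$.

Take $u$ as in \eqref{eq:sep}. Let $g$ be bounded and continuous, and equal to the sign of $P_u1-e^{-\lambda u}$ outside a compact set. Then $g$ is constant along paths which avoid that set, so $P_ug-gP_u1$ vanishes at infinity. Hence $F=P_ug-e^{-\lambda u}g$ is bounded and continuous, with $\liminf_{x\to\infty}F(x)\ge c>0$. Since $\mu(F)=0$, part (i) gives
\[
0=\lim_j\mu_{t_j}(F)\ge\mu(F)+c\,(1-\mu(1))=c\,(1-\mu(1)).
\]
So $\mu(1)=1$.\epf

\section{Two counterexamples}\label{sec:counter}
\subsection{Proof of Theorem \ref{thm:counter}(i)}
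Take $A(x)=x^2/2$, $\pi(x)\propto(1+x^2)^{-1}$ and $\lambda=3$. Then $\int\pi^2e^{-2A}\dif x<\infty$, and
\[
\kappa(x)=4+\frac{x^2-3}{(1+x^2)^2}\in[1,5].
\]
Let $f(x)=e^{-x}$, $\Lambda=5(k+1)/k$, and $F_t=f(X_t)+\Lambda t^{-k}G(t)\mu_t(f)$. By It\^o's formula the drift of $F$ is
\[
\big(\tfrac12-X_t-\kappa(X_t)+\Lambda\big)f(X_t)+\big(\kappa(X_t)-\Lambda kt^{-k-1}G(t)\big)\mu_t(f)\le(\Lambda-X_t)f(X_t).
\]
Let $\sigma=\inf\{t\ge t_0:X_t\le\Lambda+1\}$. Then $F_{t\wedge\sigma}+\int_{t_0}^{t\wedge\sigma}f(X_u)\dif u$ is a nonnegative local supermartingale for $t\ge t_0$, and $F_\sigma\ge e^{-\Lambda-1}$ if $\sigma<\infty$.

With positive probability there is no death before $t_0$ and $X_t\ge x_0-1+t$ for all $t\le t_0$. On this event $F_{t_0}\le C(e^{-t_0}+t_0^{-k})$, which is less than $e^{-\Lambda-1}$ for large $t_0$. So $\P(\sigma=\infty)>0$. Almost surely on $\{\sigma=\infty\}$ we have $\int_0^\infty f(X_u)\dif u<\infty$, and hence $\mu_t(f)\to0$.\epf

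\subsection{Proof of Theorem \ref{thm:counter}(ii)}
The example has a sequence of barriers on the positive half-line. The conditioned diffusion survives by crossing them early, which the urn is too small to do. The urn is then dominated by mass drifting to $-\infty$, although this mass is negligible in the mean.

Choose $B_1\ge20$ and $B_{j+1}\ge2B_j$ inductively, each large in terms of its predecessors. Below, $C_j$ denotes constants depending only on $r$ and $B_1,\dots,B_{j-1}$. Let $z_1=2$ and $z_{j+1}=z_j+1+B_j^2$. Let $\iota\ge0$ be smooth and supported in $[0,1]$, with integral $\frac12$. Put
\[
b(x)=-1-\sum_jB_j\,\iota(x-z_j),\qquad g(x)=\sum_jc_je^{a_jx},\qquad a_j=B_j^{-3},\quad c_j=e^{-B_j-\sqrt{B_j}}.
\]
Take $\kappa$ smooth with $\frac12\le\kappa\le2$, with $\kappa=\frac12$ on $[1,\infty)$, and with
\[
\kappa=1+\frac{g'}g+\Big(\frac{g'}g\Big)^2-\frac{g''}{2g}\ge1\quad\text{on }(-\infty,0].
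\]
On $(-\infty,0)$ we then have $L(1/g)=-1/g$ and $L(e^{a_jx}/g)\le-(1+a_j/2)e^{a_jx}/g$. So the semigroup $P^-_u$ on $(-\infty,0)$, with additional killing at $0$, satisfies
\begin{equation}\label{eq:left}
P^-_u1\le e^{-u}\ell(u)/g,\qquad\ell(u)=\sum_jc_je^{-a_ju/2}.
\end{equation}

Let $\gamma(x)=\exp(2\int_0^xb)$ and $\Gamma=\gamma\dif x$. Since $Le^x\le-e^x$, the Schur test shows that $Q_t=e^tP_t$ is a self-adjoint contraction semigroup on $L^2(\Gamma)$. Put
\[
I=[-1,0],\qquad y_j=z_j+2,\qquad I_j=[y_j,y_j+\tfrac12],\qquad q_t=\langle1_I,Q_t1_I\rangle.
\]
Note that $C_j^{-1}\le e^{B_j}\gamma\le C_j$ on $I_j$.

\subsubsection{The quasi-limiting distribution}
By comparison with drift $-1$, the diffusion started in $I_j$ reaches $0$ by time $\frac12$ with probability at least $1/C_j$. So $Q_11_I\ge1/C_j$ on $I_j$. On $(z_j+1,z_{j+1})$ the principal Dirichlet eigenvalue is at most $1+5B_j^{-4}$. The normalised eigenfunction is $\gamma^{-1/2}$ times a sine, and is at least $cB_j^{-3}\gamma^{-1/2}$ on $I_j$. Thus, for $B_j$ large,
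\[
q_t\ge q_{t+2}\ge C_j^{-1}B_j^{-6}e^{-B_j-5t/B_j^4}\ge\exp\big(-B_j-\tfrac12\sqrt{B_j}-\tfrac14a_jt\big).
\]
So $q$ decays subexponentially, and $\sum_{u\ge0}\ell(u)/q_u<\infty$. By the spectral theorem $q$ is nonincreasing and log-convex. Hence $q_{t+1}/q_t\to1$ and $q_{t-u}q_u\le q_0q_t$.

Fix $x$ and let $\nu_t=\delta_xQ_t$. Let $f\ge0$ be bounded, with compact support and $\Gamma(f)>0$. By \eqref{eq:harnack} and symmetry, each of $\nu_t(f)$, $\langle f,Q_tf\rangle$ and $e^tp_t(x,x)$ is comparable to $q_t$ for $t\ge1$.

We show that the measures $\nu_t/q_t$ are tight as $t\to\infty$. The function $F=\int_0^\infty e^{-u/4}Q_u1_I\dif u$ has $\nu_t(F)\le Cq_t$. For $z>1$ we have $F(z)=F(1)\E_ze^{\sigma/4}$, where $\sigma$ is the hitting time of $1$ by the unkilled diffusion. This tends to infinity with $z$, which controls the right tail.

For the left tail consider $\nu_t((-\infty,-\Lambda))$. By \eqref{eq:left}, paths which never visit $0$ contribute at most $\ell(t)/g(x)=o(q_t)$. For the other paths, the last visit to $0$ lies in $(t-u-1,t-u]$ for some integer $0\le u\le t$. A visit to $0$ in this interval has probability at most $CP_{t-u+1}1_I(x)\le Ce^{-(t-u)}q_{t-u}$. Given the first such visit, $1_{\{Y_{t-u}<0\}}/g(Y_{t-u})$ has bounded mean. By \eqref{eq:left} and the Markov property, the contribution of $u$ is at most
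\[
C\,\frac{q_t}{q_u}\min\Big\{\ell(u),\ e^u\,\P_0\Big(\inf_{s\le u+1}Y_s<-\Lambda\Big)\Big\}.
\]
After division by $q_t$, the sum over $u$ tends to $0$ as $\Lambda\to\infty$, by dominated convergence. So $\nu_t(1)$ is comparable to $q_t$, and the conditioned laws $\nu_t/\nu_t(1)$ are tight.

To identify the limit we use a spectral argument, as in \cite{Davies}. Let $k_x=\mathrm d\nu_1/\mathrm d\Gamma$. The operator $Q_{t-1}-Q_{t+u-1}$ is positive semidefinite, so
\[
|\nu_t(f)-\nu_{t+u}(f)|^2\le\langle k_x,Q_{t-1}k_x\rangle\,\langle f,(Q_{t-1}-Q_{t+u-1})f\rangle=o(q_t^2).
\]
The last step holds because $\langle f,Q_tf\rangle$ is log-convex and subexponential. Thus every limit point of the conditioned laws is quasi-stationary with rate $1$.

The density of such a limit solves a second order linear equation on $\R$, which reads $\frac12p''+p'=(\kappa-1)p$ on $(-\infty,0)$. There an integrable solution is bounded together with its derivative, whereas the Wronskian of two independent solutions is a nonzero multiple of $e^{-2x}$. So the limit $\pi$ is unique and does not depend on $x$. It is quasi-limiting, with $\lambda=\rho=1$.

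\subsubsection{The mass in $I$ is small}
Fix $j$. Let $O=(-\infty,z_j+3)$, $\omega=1/(z_j+3)$ and $\delta=\omega^2/4$. The function $\phi(x)=e^x\cos(\omega x^+)$ is $C^1$ and increasing on $O$, and $L\phi\le-(1+2\delta)\phi$ on $O\setminus\{0\}$. So the symmetric operator $\mathcal G=\int_0^\infty e^{(1+\delta)t}P^O_t\dif t$ satisfies $\mathcal G1_I\le C_j$, where $P^O_t$ is the Dirichlet semigroup of $O$.

Let $\sigma$ now be the hitting time of $y_j$, and put $\Phi(x)=\E_x[e^{(1+\delta)\sigma};\sigma<\tau]$ for $x<y_j$. By the strong Markov property $\mathcal G1_{I_j}\ge c\,\Phi(0)$ on $I$. Hence
\[
\Phi(0)\le C\langle1_I,\mathcal G1_{I_j}\rangle=C\langle\mathcal G1_I,1_{I_j}\rangle\le C_je^{-B_j}.
\]

Let $m'$ be the urn in which lives are also killed at $y_j$. It agrees with $m$ until some life reaches $y_j$. Its resolvent $\Res'$ satisfies $\Res'\phi\le\rho'\phi$ and $\Res'\Phi\le\rho'\Phi$, where $\rho'=1/(1+\delta)$. So
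\[
\E m'_t(\phi)\le C_je^{\rho't},\qquad\E m'_t(\Phi)\le C_je^{\rho't-B_j}.
\]
Let $v=B_j/2$, and let $\Omega_j$ be the event that no life reaches $y_j$ by urn time $v$. Then
\[
\P(\Omega_j^c)\le\Phi(0)+\int_0^v\E m'_t(\Phi)\dif t\le C_je^{-B_j/2}.
\]
Splitting at $\sigma$ and using $P_te^x\le e^{-t}e^x$, we find $P_t1_I\le C_j(e^{-(1+\delta)t}\phi+e^{-t}\Phi)$ on $(-\infty,y_j)$. Hence $e^{u\Res}1_I\le C_j(e^{\rho'u}\phi+e^u\Phi)$ there. Conditioning on $\F_v$, for $s=B_j^2$,
\[
\E[\bar m_s(I);\Omega_j]\le C_j\big(e^{-(1-\rho')s}+e^{-(1-\rho')v-B_j}\big).
\]
The number $1-\rho'>0$ does not depend on $B_j$. So for $B_j$ large, $\P(\bar m_{B_j^2}(I)>c_j/j)\le2^{-j}$. Therefore
\begin{equation}\label{eq:small}
\bar m_{B_j^2}(I)=o(c_j)\quad\text{almost surely.}
\end{equation}

\subsubsection{The total mass is larger}
On $(-\infty,0)$, the transform of $e^tP^-_t$ by $1/g$ is a diffusion with bounded drift $-1-g'/g\le-1$, killed at $0$. Let $\psi$ be $1/g$ times its probability of never hitting $0$. Then $0<\psi\le1/g$ and $P^-_t\psi=e^{-t}\psi$. The function $f(x)=e^{-x/100}$ satisfies $\psi^2\le Cf$ and $Lf\le-\frac23f$ on $(-\infty,0)$.

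Condition on $m_0$. Let $m^-$ be the urn for $P^-$ with $w\equiv\theta\equiv1$, started from the restriction of $m_0$ to $(-\infty,0)$. This restriction is almost surely nonzero and has bounded support. Then $e^{-3s/2}m^-_s(f)$ is a supermartingale. So the martingale $e^{-s}m^-_s(\psi)$ has variance at most $C\int_0^\infty e^{-2s}\E m^-_s(f)\dif s<\infty$, and its limit is positive with some probability $p(m_0)>0$.

Since $\psi\le c_j^{-1}f^{100a_j}$, Jensen's inequality gives, for $s\le B_j^2$,
\[
c_j\,m^-_s(\psi)\le m^-_s(1)\Big(\frac{m^-_s(f)}{m^-_s(1)}\Big)^{100a_j}\le C\,m^-_s(1),
\]
with a random $C$ independent of $j$ and $s$.

For any fixed $v$, the lives born from $m_0$ after time $v$ and their descendants give a coupling with $m_{v+s}\ge m^-_s$, in which $m^-$ is independent of $\F_v$ given $m_0$. So the event $\{\liminf_j\bar m_{B_j^2}(1)/c_j>0\}$ has conditional probability at least $p(m_0)$ given $\F_v$. By L\'evy's law it holds almost surely. With \eqref{eq:small} this gives $\liminf_t\mu_t(I)=0$ almost surely, whereas $\pi((-1,0))>0$.\epf

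\section{Some comments on the remaining cases}\label{sec:comments}
Theorem \ref{thm:counter}(i) shows that Theorem \ref{thm:main} cannot be extended to any $k>0$, and that Theorem \ref{thm:BM} cannot be extended to all gradient drifts. Part (ii) shows that $\lambda$-positivity cannot be replaced by the existence of a quasi-limiting distribution. In that example $\kappa\to\lambda_0$ at $-\infty$, so \eqref{eq:sep} fails.

Three questions are not settled here. We have not characterised the drifts for which a given $k>0$ is safe. We have treated only the weights $t^k$ and compactly supported $\mu_0$, whereas \cite{WRS} allows more general weights on a compact manifold. Finally, we give no rate of convergence.

\begin{thebibliography}{99}\small
\bibitem{AFP} D. Aldous, B. Flannery and J. L. Palacios. Two applications of urn processes: the fringe analysis of search trees and the simulation of quasi-stationary distributions of Markov chains. \textit{Probab. Engrg. Inform. Sci.} 2 (1988), 293--307.
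\bibitem{AD} M. Andr\'e and J.-J. Duchamps. Sharp $L\log L$ condition for supercritical Galton--Watson processes with countable types. arXiv:2503.05575.
\bibitem{AH} S. Asmussen and H. Hering. Strong limit theorems for general supercritical branching processes with applications to branching diffusions. \textit{Z. Wahrsch. Verw. Gebiete} 36 (1976), 195--212.
\bibitem{AK} K. B. Athreya and S. Karlin. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \textit{Ann. Math. Statist.} 39 (1968), 1801--1817.
\bibitem{BBC} V. Bansaye, T. Berah and B. Cloez. Strong law of large numbers and $L\log L$ condition for supercritical branching processes. arXiv:2503.03324.
\bibitem{BBG} M. Bena\"im, T. Berah and P. Germain. Selection principles for quasi-stationary distributions and reinforcement processes. arXiv:2606.25857.
\bibitem{BCV} M. Bena\"im, N. Champagnat and D. Villemonais. Stochastic approximation of quasi-stationary distributions for diffusion processes in a bounded domain. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 726--739.
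\bibitem{BCP} M. Bena\"im, B. Cloez and F. Panloup. Stochastic approximation of quasi-stationary distributions on compact spaces and applications. \textit{Ann. Appl. Probab.} 28 (2018), 2370--2416.
\bibitem{DZ} G. Da Prato and J. Zabczyk. \textit{Ergodicity for Infinite Dimensional Systems}. Cambridge University Press, 1996.
\bibitem{Davies} E. B. Davies. Non-Gaussian aspects of heat kernel behaviour. \textit{J. London Math. Soc.} 55 (1997), 105--125.
\bibitem{Grig} A. Grigor'yan. \textit{Heat Kernel and Analysis on Manifolds}. American Mathematical Society, 2009.
\bibitem{KO} J. F. C. Kingman and S. Orey. Ratio limit theorems for Markov chains. \textit{Proc. Amer. Math. Soc.} 15 (1964), 907--910.
\bibitem{KS} M. Kolb and D. Steinsaltz. Quasilimiting behavior for one-dimensional diffusions with killing. \textit{Ann. Probab.} 40 (2012), 162--212.
\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \textit{Ann. Probab.} 23 (1995), 1125--1138.
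\bibitem{MV} C. Mailler and D. Villemonais. Stochastic approximation on noncompact measure spaces and application to measure-valued P\'olya processes. \textit{Ann. Appl. Probab.} 30 (2020), 2393--2438.
\bibitem{Moser} J. Moser. A Harnack inequality for parabolic differential equations. \textit{Comm. Pure Appl. Math.} 17 (1964), 101--134. For lower order terms see D. G. Aronson and J. Serrin, \textit{Arch. Rational Mech. Anal.} 25 (1967), 81--122.
\bibitem{Nerman} O. Nerman. On the convergence of supercritical general (C-M-J) branching processes. \textit{Z. Wahrsch. Verw. Gebiete} 57 (1981), 365--395.
\bibitem{PR} F. Panloup and J. Reygner. Asymptotically unbiased approximation of the QSD of diffusion processes with a decreasing time step Euler scheme. arXiv:2308.16196.
\bibitem{Pinsky} R. G. Pinsky. \textit{Positive Harmonic Functions and Diffusion}. Cambridge University Press, 1995.
\bibitem{PFJR} M. Pollock, P. Fearnhead, A. M. Johansen and G. O. Roberts. Quasi-stationary Monte Carlo and the ScaLE algorithm. \textit{J. R. Stat. Soc. Ser. B} 82 (2020), 1167--1221.
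\bibitem{Simon} B. Simon. Brownian motion, $L^p$ properties of Schr\"odinger operators and the localization of binding. \textit{J. Funct. Anal.} 35 (1980), 215--229.
\bibitem{Tough} O. Tough. Selection principle for the Fleming--Viot process with drift $-1$. arXiv:2306.03585.
\bibitem{WKRS} A. Q. Wang, M. Kolb, G. O. Roberts and D. Steinsaltz. Theoretical properties of quasi-stationary Monte Carlo methods. \textit{Ann. Appl. Probab.} 29 (2019), 434--457.
\bibitem{WRS} A. Q. Wang, G. O. Roberts and D. Steinsaltz. An approximation scheme for quasi-stationary distributions of killed diffusions. \textit{Stochastic Process. Appl.} 130 (2020), 3193--3219.
\end{thebibliography}
\end{document}
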